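\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbf S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Semiclassical analysis and collinear selection\\ for Heisenberg magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frustrated Heisenberg magnets often have many classical ground states which are not related by any symmetry. According to a rule going back to Shender and Henley, fluctuations select the collinear ones. We study this rule for finite range interactions on Bravais lattices of any dimension. In the first part of the paper we consider the quantum ground states in infinite volume, as the spin tends to infinity. We prove the rule for every magnet whose classical ground states have period two, and for two interpenetrating N\'eel sublattices. We show that it is false for three sublattices. In the second part we prove the period two case for the spin wave free energy at every temperature. The main tool is a sum of squares identity which holds for all values of the spin.
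\end{abstract}

\section{Introduction}

A Heisenberg magnet is a system of spins, placed on a lattice and coupled through their scalar products. When the couplings compete, the classical energy is often minimized by a continuous family of inequivalent configurations. Quantization removes this degeneracy. Our aim is to find out which configurations survive.

Let us describe the systems precisely. Every Bravais lattice may be identified with $\Z^d$. An \emph{interaction} is an even, finitely supported function $J\colon\Z^d\to\R$ with $J(0)=0$ whose support generates $\Z^d$. The last condition says that the magnet does not split into independent pieces. Let $\T^d=(\R/2\pi\Z)^d$, with Haar probability measure $\dd k$, and put
\[
\hat J(k)=\sum_xJ(x)e^{\ii k\cdot x},\qquad J_{\min}=\min\hat J,\qquad
A=J-J_{\min}\delta_0,\qquad \cQ=\{k\in\T^d:\hat A(k)=0\}.
\]
Thus $\hat A\ge0$. We use the same letter for a function on $\Z^d$ and for convolution by it. A \emph{classical ground state} is a map $s\colon\Z^d\to\mathbb S^2$ with $As=0$; such maps minimize the classical energy per site \cite{LT}. A configuration is \emph{collinear} if $s_x=\pm s_0$ for all $x$.

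For $S\in\{\frac12,1,\frac32,\dots\}$, let $\bS_x=(S^1_x,S^2_x,S^3_x)$ be the spin $S$ operators at the site $x$, so that $\bS_x\times\bS_x=\ii\bS_x$ and $\bS_x^2=S(S+1)$. A translation invariant state $\rho$ of the infinite system has energy per site
\[
e(\rho)=\frac12\sum_xJ(x)\,\rho(\bS_0\cdot\bS_x).
\]
We denote the minimum by $e_S$ and call the minimizers \emph{ground states}.

\subsection*{Order by disorder}

The removal of a classical degeneracy by fluctuations is known as order by disorder \cite{Villain}. Shender \cite{Shender} found that the zero point energy of spin waves aligns two sublattices which are classically free to rotate. Henley \cite{H87,H89} found the same tendency on the face centered cubic and square lattices. It has since been observed in many models, see for instance \cite{CCL,CJ,YHS}, and it is used as a general rule: \emph{fluctuations select collinear states}. The evidence consists of spin wave calculations, carried out one model at a time, and often perturbatively or numerically.

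Among rigorous results, Biskup, Chayes and Kivelson \cite{BCK} proved collinear selection for a classical planar model on the square lattice. Biskup, Chayes and Starr \cite{BCS} showed how to pass from classical to large quantum spins at positive temperature. Both works use reflection positivity. Deleporte \cite{Del} proved that, for a fixed finite number of spins, low lying eigenfunctions concentrate as $S\to\infty$ where the zero point energy is smallest. That theorem does not say where the minimum is, and this is the question which the rule claims to answer. To our knowledge it has not been decided for any general class of interactions, even in the spin wave approximation.

\subsection*{Ground states of Heisenberg magnets at large spin}

Put $\sigma_x=\bS_x/S$. A probability measure $P$ on $(\mathbb S^2)^{\Z^d}$ is the \emph{classical limit} of states $\rho_S$, along a sequence $S\to\infty$, if
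\[
\rho_S(\sigma_{x_1}^{\alpha_1}\cdots\sigma_{x_r}^{\alpha_r})\longrightarrow\E\,[s_{x_1}^{\alpha_1}\cdots s_{x_r}^{\alpha_r}]
\]
for all monomials, where $\E$ is the expectation for $P$. Every sequence of states has such a limit along a subsequence (Lemma \ref{lem:limit}). We say that $P$ is \emph{selected} if it is the classical limit of translation invariant states with $e(\rho_S)=e_S+o(S)$, for instance of ground states. Note that the volume is infinite before $S$ tends to infinity. Define
\[
\Phi(Q)=\int_{\T^d}\sqrt{\hat A(k)\hat A(k+Q)}\dd k,\qquad
\Phi_*=\min_{\cQ}\Phi,\qquad \cQ_*=\{Q\in\cQ:\Phi(Q)=\Phi_*\}.
\]

\begin{theorem}\label{thm:main}
Suppose that $\cQ\subset\{0,\pi\}^d$, that is, all classical ground states have period two in each coordinate. More generally, suppose only that $\cQ_*$ meets $\{0,\pi\}^d$. Then
\[
e_S=\tfrac12J_{\min}\,S(S+1)+\tfrac12\Phi_*\,S+o(S),
\]
and every selected measure is supported on the collinear configurations
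\[
s_x=e^{\ii Q\cdot x}\,\mathbf n,\qquad \mathbf n\in\mathbb S^2,\quad Q\in\cQ_*\cap\{0,\pi\}^d .
\]
\end{theorem}

No reflection positivity, point symmetry or smallness of the couplings is assumed. The theorem covers the stripe regimes of the $J_1$--$J_2$ models on the square and triangular lattices, and the face centered cubic antiferromagnets of types I and II. It also excludes collinear superpositions of several wave vectors, which exist in type II; compare \cite{YHS}.

The next result concerns two interpenetrating N\'eel sublattices, as in the body centered cubic antiferromagnet with a dominant second neighbor coupling.

\begin{theorem}\label{thm:two}
Suppose that $\cQ=\{Q,-Q\}$, where $Q$ has order four in $\T^d$. Then every selected measure is supported on collinear classical ground states.
\end{theorem}

Some hypothesis is needed in these theorems. The rule can fail even if the classical ground states form a connected manifold which contains collinear configurations.

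\begin{theorem}\label{thm:three}
For every $d\ge1$ and $\delta>0$ there is an interaction with the following properties. Its classical ground states are all the configurations invariant under $3\Z\times\Z^{d-1}$. With $\mathbf e=(1,0,\dots,0)$, every selected measure satisfies
\[
\E\,|s_0+s_{\mathbf e}+s_{2\mathbf e}|^2\le\delta .
\]
In particular it gives probability at most $\delta$ to the collinear configurations.
\end{theorem}

Section \ref{sec:bounds} contains the energy bounds used in all three proofs. We prove Theorem \ref{thm:main} in Section \ref{sec:main}, and the other two theorems in Section \ref{sec:sub}.

\subsection*{Spin waves at positive temperature}

The rule is also meant to apply to thermal fluctuations. Let $\Lambda=(\Z/L\Z)^d$ with $L$ even, and let $s$ be an $L$-periodic classical ground state. To remove the zero modes we apply a field of arbitrary strength $h>0$ along $s$. Let $D$ be the compression of $(A+h)\otimes I_3$ to the tangent space $\{\xi:\xi_x\perp s_x\}$, and let $(\Omega\xi)_x=s_x\times\xi_x$. The linearized dynamics $\Omega D$ has eigenvalues $\pm\ii\omega_j$, with $\omega_j>0$ and $1\le j\le|\Lambda|$. The \emph{spin wave free energy} at temperature $T$ is
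\[
\mathcal F_T(s)=\sum_jf_T(\omega_j),\qquad f_T(\omega)=T\log\Big(2\sinh\frac{\omega}{2T}\Big),\qquad f_0(\omega)=\frac\omega2 .
\]

\begin{theorem}\label{thm:T}
Suppose that $\cQ\subset\{0,\pi\}^d$. For every even $L$, every $h>0$ and every $T\ge0$, the minimum of $\mathcal F_T$ over the classical ground states is attained at a collinear state $s_x=e^{\ii Q\cdot x}\mathbf n$.
\end{theorem}

This is proved in Section \ref{sec:T}, which can be read on its own.

\section{Energy bounds for Heisenberg magnets}\label{sec:bounds}

In this section $J$ is an arbitrary interaction. Repeated Greek indices are summed, and $\epsilon_{\alpha\beta\gamma}$ is the alternating symbol.

If $\rho$ is translation invariant, the function $x\mapsto\rho(\bS_0\cdot\bS_x)$ is even and positive definite. It is therefore the Fourier transform of an even positive measure $\nu_\rho$ on $\T^d$, of mass $S(S+1)$. We have
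\begin{equation}\label{eq:excess}
e(\rho)=\tfrac12J_{\min}\,S(S+1)+\tfrac12\cE(\rho),\qquad \cE(\rho):=\int\hat A\dd\nu_\rho .
\end{equation}
Let $\cE_S$ be the minimum of $\cE$ at spin $S$.

\subsection{A sum of squares}

For each site $x$, consider the $3\times3$ matrix of operators
\[
G_x^{\alpha\beta}=\delta^{\alpha\beta}+\ii\,\epsilon_{\alpha\beta\gamma}\,\sigma_x^\gamma .
\]

\begin{lemma}\label{lem:sos}
We have $0\le G_x\le4$ on $\C^3\otimes\C^{2S+1}$. Moreover, let $b\colon\Z^d\to\R$ be finitely supported, and put $B=\sum_xb(x)\bS_x$ and $\tilde B=B-\frac{b(0)}{S+1}\bS_0$. Then
\begin{equation}\label{eq:sos}
B^2=\frac1S\sum_xb(x)^2\,\bS_0\cdot\bS_x-b(0)^2+\tilde B^\alpha G_0^{\alpha\beta}\tilde B^\beta .
\end{equation}
\end{lemma}

\begin{proof}
The matrices $(L^\gamma)_{\alpha\beta}=-\ii\epsilon_{\alpha\beta\gamma}$ form the spin $1$ representation, and $G_x=1-\mathbf L\cdot\bS_x/S$. By addition of angular momenta, the eigenvalues of $\mathbf L\cdot\bS_x$ are among $S$, $-1$ and $-S-1$. This proves the first assertion.

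Let $M=\sum_xb(x)^2\bS_x$. Then $B\times B=\ii M$ and $[B^\alpha,S_0^\gamma]=\ii\,b(0)\,\epsilon_{\alpha\gamma\kappa}S_0^\kappa$. Since $\epsilon_{\alpha\beta\gamma}\epsilon_{\alpha\gamma\kappa}=-2\delta_{\beta\kappa}$, moving $S_0^\gamma$ to the left gives
\[
B^\alpha G_0^{\alpha\beta}B^\beta=B^2-\frac1S\,\bS_0\cdot M+\frac{2b(0)}S\,\bS_0\cdot B .
\]
We also have $G_0^{\alpha\beta}S_0^\beta=\frac{S+1}SS_0^\alpha=S_0^\beta G_0^{\beta\alpha}$. Hence replacing $B$ by $\tilde B$ on the left hand side adds $-\frac{2b(0)}S\bS_0\cdot B+b(0)^2$. This yields \eqref{eq:sos}.
\end{proof}

Let $a\in\ell^2(\Z^d)$ be the real even function with $\hat a=\hat A^{1/2}$. We fix real, even, finitely supported functions $b_n$ such that
\[
0\le\hat b_n\le\hat a,\qquad \hat b_n\to\hat a\ \text{ uniformly}.
\]
To obtain them, recall that the polynomials $p_0=0$, $p_{n+1}(u)=p_n(u)+\frac12(u-p_n(u)^2)$ increase uniformly to $\sqrt u$ on $[0,1]$, and take $\hat b_n=c^{1/2}p_n(\hat A/c)$ with $c=\max\hat A$. The Fourier transform of $x\mapsto b_n(x)^2$ is
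\[
\Phi_n(Q)=\int\hat b_n(k)\hat b_n(k+Q)\dd k,\qquad\text{and}\qquad \delta_n:=\|\Phi-\Phi_n\|_\infty\to0 .
\]
For $b=b_n$ we have $\rho(B^2)=\int\hat b_n^2\dd\nu_\rho\le\cE(\rho)$. Therefore Lemma \ref{lem:sos} gives
\begin{equation}\label{eq:rem}
0\le\rho\big(\tilde B^\alpha G_0^{\alpha\beta}\tilde B^\beta\big)\le\cE(\rho)-\frac1S\int\Phi_n\dd\nu_\rho+b_n(0)^2 .
\end{equation}
Letting $n\to\infty$ we obtain the following bound, which involves no approximation.

\begin{prop}\label{prop:lower}
For every $S$ and every translation invariant state $\rho$,
\[
\cE(\rho)\ge\frac1S\int\Phi\dd\nu_\rho-a(0)^2 .
\]
\end{prop}

\subsection{Trial states}

For a bounded periodic operator $Y$ on $\ell^2(\Z^d)$, let $\tau(Y)$ be the average of its diagonal entries. This is a trace. Let $Y^\Lambda$ be the compression of $Y$ to a cube $\Lambda$. If $Y_1,\dots,Y_r$ are periodic and of finite range, then
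\begin{equation}\label{eq:szego}
|\Lambda|^{-1}\Tr(Y_1^\Lambda\cdots Y_r^\Lambda)\longrightarrow\tau(Y_1\cdots Y_r)\qquad\text{as }|\Lambda|\to\infty,
\end{equation}
because compression changes the diagonal of the product only near the boundary.

For a periodic configuration $s$, let $A_s$ be the operator with entries $A(x-y)\,s_x\cdot s_y$. It is nonnegative, and we set
\[
\mu(s)=\tau\big((aA_sa)^{1/2}\big).
\]
If $s_x=(\cos Q\cdot x,\sin Q\cdot x,0)$, then $A_s$ is a convolution, and
\begin{equation}\label{eq:spiral}
\mu(s)=\int\Big(\hat A(k)\,\frac{\hat A(k+Q)+\hat A(k-Q)}2\Big)^{1/2}\dd k .
\end{equation}
When $2Q=0$ this equals $\Phi(Q)$. The next proof uses the standard spin wave states \cite{HP,Anderson}, cut off to finite boxes.

\begin{prop}\label{prop:upper}
If $s$ is a periodic classical ground state with values in a plane, then $\limsup\cE_S/S\le\mu(s)$.
\end{prop}

\begin{proof}
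Let $\mathbf w$ be a unit normal to the plane, and $t_x=\mathbf w\times s_x$. Let $U_x^1,U_x^2,U_x^3$ be the components of $\bS_x$ in the oriented frame $(t_x,\mathbf w,s_x)$. Then
\[
\bS_x\cdot\bS_y=(s_x\cdot s_y)(U^1_xU^1_y+U^3_xU^3_y)+U^2_xU^2_y+(t_x\cdot s_y)U^1_xU^3_y+(s_x\cdot t_y)U^3_xU^1_y .
\]
Identify the standard basis vector with $U^3_x=S-r$ with the Hermite function of index $r$. Then $U^3_x=S-N_x$, where $N_x$ is the number operator. The operator $U^1_x+\ii U^2_x$ lowers $r$ by one, with coefficient $\sqrt{r(2S-r+1)}$. Hence, on each Hermite function, $U^1_x/\sqrt S$ and $U^2_x/\sqrt S$ converge to the position $q_x$ and the momentum $p_x$.

Let $\Lambda$ be a cube whose side is a period of $s$. Let $\psi\in L^2(\R^\Lambda)$ be an even, normalized, finite combination of products of Hermite functions. For large $S$ it defines a state of the spins in $\Lambda$. Tile $\Z^d$ by copies of this state, and write $\langle\cdot\rangle$ for the product state. Its average $\rho$ over translations satisfies
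\[
|\Lambda|\,\cE(\rho)=\sum_{x\in\Lambda}\sum_{y\in\Z^d}A(x-y)\langle\bS_x\cdot\bS_y\rangle .
\]
Since $\psi$ is even, the mixed terms $U^1U^3$ have zero expectation. So do $U^1_xU^1_y$ and $U^2_xU^2_y$ when $y\notin\Lambda$. The rows and columns of $A_s$ sum to zero because $As=0$. Together with the periodicity of $\langle N_y\rangle$, this shows that the terms $U^3_xU^3_y$ contribute only $\sum A_s(x,y)\langle N_xN_y\rangle=O(1)$. Consequently
\[
|\Lambda|\,\cE(\rho)/S\longrightarrow\big\langle\psi,\,(q\cdot A_s^\Lambda q+p\cdot A^\Lambda p)\,\psi\big\rangle .
\]
The matrix $A^\Lambda$ is positive definite since $\hat A>0$ almost everywhere, and then so is $A_s^\Lambda$. The oscillator on the right has an even Gaussian ground state. Its energy is the sum of the square roots of the eigenvalues of $A_s^\Lambda A^\Lambda$, and we may approach this value by our choice of $\psi$. These eigenvalues lie in a bounded interval independent of $\Lambda$. By \eqref{eq:szego} and the Weierstrass theorem, the sum divided by $|\Lambda|$ tends to $\mu(s)$.
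\end{proof}

\subsection{Classical limits}

By a \emph{polynomial} we mean a fixed noncommutative polynomial $W$ in the $\sigma^\alpha_x$. Its \emph{symbol} $w$ is obtained by replacing $\sigma$ by $s$. Since $\|\sigma^\alpha_x\|=1$ and the commutators are $O(1/S)$, polynomials are bounded uniformly in $S$, and reordering their factors changes them by $O(1/S)$. The next lemma is a soft form of the classical limit of spin systems \cite{Lieb}.

\begin{lemma}\label{lem:limit}
Every sequence of states with $S\to\infty$ has a subsequence with a classical limit. For every polynomial, $\limsup\|W\|\le\sup|w|$, the supremum being taken over $(\mathbb S^2)^{\Z^d}$.
\end{lemma}

\begin{proof}
By a diagonal argument we may assume that the expectations of all monomials converge. The limit is a functional $\ell$ on commutative polynomials. It satisfies $\ell(1)=1$ and $\ell(\bar ww)\ge0$, and it vanishes on the multiples of $|s_x|^2-1$. In the Hilbert space defined by $\ell(\bar ww)$, the coordinates $s_x^\alpha$ therefore act as commuting self-adjoint contractions with $\sum_\alpha(s^\alpha_x)^2=1$. Their joint spectral measure in the vector $1$ is the required $P$. For the second assertion, apply the first to states with $\rho_S(W^*W)=\|W\|^2$.
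\end{proof}

If translation invariant states $\rho_S$ have classical limit $P$, then $\nu_{\rho_S}/S^2$ converges weakly to the probability measure $\nu_P$ with Fourier coefficients $\E\,s_0\cdot s_x$. From \eqref{eq:excess} and Proposition \ref{prop:lower} we deduce the following.

\begin{cor}\label{cor:limit}
If in addition $\cE(\rho_S)=O(S)$, then $\nu_P$ is supported on $\cQ$, and
\[
\liminf\cE(\rho_S)/S\ge\int\Phi\dd\nu_P\ge\Phi_* .
\]
\end{cor}

We shall also need operators which measure fluctuations, on the scale $\sqrt S$ familiar from central limit theorems for spins \cite{MN}. For fixed $n$ put
\[
F_x=S^{-1/2}\sum_zb_n(z-x)\,\bS_z,\qquad m^n_{xy}(s)=\sum_zb_n(z-x)\,b_n(z-y)\,s_z .
\]
For $v\in\R^3$ let $K(v)$ be the matrix with entries $\epsilon_{\alpha\beta\gamma}v^\gamma$. Write $\|Y\|_\rho=\rho(Y^*Y)^{1/2}$. For every polynomial $W$ and every translation invariant $\rho$, we have
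\begin{equation}\label{eq:F}
[F_x^\alpha,F_y^\beta]=\ii K\big(m^n_{xy}(\sigma)\big)^{\alpha\beta},\qquad
\|[F^\alpha_x,W]\|=O(S^{-1/2}),\qquad
\sum_\alpha\|F_x^\alpha\|_\rho^2\le\frac{\cE(\rho)}S .
\end{equation}

\section{Selection theory for period two}\label{sec:main}

This section proves Theorem \ref{thm:main}, in three stages. At low energy the square in \eqref{eq:sos} must be small, so certain operators almost annihilate the state. Their commutators then vanish in the classical limit, and this leaves only collinear configurations.

\subsection*{Stage 1 --- The energy and the remainder}

By hypothesis there is $Q\in\cQ_*$ with $2Q=0$. Proposition \ref{prop:upper} and \eqref{eq:spiral} give $\limsup\cE_S/S\le\Phi_*$. Applying Lemma \ref{lem:limit} and Corollary \ref{cor:limit} to ground states, we get $\cE_S/S\to\Phi_*$. By \eqref{eq:excess}, this is the stated expansion of $e_S$.

Now let $P$ be a selected measure, and let $\rho=\rho_S$ be the corresponding states. Then $\cE(\rho)/S\to\Phi_*$. By Corollary \ref{cor:limit} we have $\int\Phi\dd\nu_P=\Phi_*$, so $\nu_P$ is supported on $\cQ_*$. Dividing \eqref{eq:rem} by $S$ gives
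\[
\limsup_{S\to\infty}S^{-1}\rho\big(\tilde B^\alpha G_0^{\alpha\beta}\tilde B^\beta\big)\le\delta_n .
\]
Put $C_x^\alpha=G_x^{\alpha\beta}F_x^\beta$. We have $G_0^2\le4G_0$, and the components of $F_0-\tilde B/\sqrt S$ have norm $O(S^{-1/2})$. By translation invariance it follows that
\begin{equation}\label{eq:C}
\limsup_{S\to\infty}\|C^\alpha_x\|_\rho\le2\sqrt{\delta_n}\qquad\text{for all }x,\ \alpha .
\end{equation}

\subsection*{Stage 2 --- The commutators}

Let $m_{xy}(s)=\sum_za(z-x)a(z-y)s_z$. Since $b_n\to a$ in $\ell^2$, we have $m^n_{xy}\to m_{xy}$ uniformly in $s$.

\begin{lemma}\label{lem:comm}
$P$-almost every configuration has the following property:
\begin{equation}\label{eq:prop}
\text{for all }x,y,\quad\text{if }m_{xy}\ne0\text{ then }s_x=s_y=\pm m_{xy}/|m_{xy}| .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x,y,\alpha,\beta$ and a polynomial $W$ with symbol $w$. Consider
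\[
I_S=\rho\big(W\,G_x^{\alpha\gamma}G_y^{\beta\kappa}\,[F_x^\gamma,F_y^\kappa]\big).
\]
The symbol of $G_x$ is $1+\ii K(s_x)$, whose transpose is $1-\ii K(s_x)$. By \eqref{eq:F},
\[
\lim_{S\to\infty}I_S=\ii\,\E\Big[w\,\big((1+\ii K(s_x))\,K(m^n_{xy})\,(1-\ii K(s_y))\big)^{\alpha\beta}\Big].
\]
On the other hand, expand the commutator, and in each of the two terms move the first factor $F$ to the far left. In the second term, also exchange the two factors $G$. By \eqref{eq:F} and the Cauchy--Schwarz inequality the errors tend to zero, so
\[
I_S=\rho\big(F_x^\gamma\,WG_x^{\alpha\gamma}\,C_y^\beta\big)-\rho\big(F_y^\kappa\,WG_y^{\beta\kappa}\,C_x^\alpha\big)+o(1).
\]
By Cauchy--Schwarz, \eqref{eq:F} and \eqref{eq:C}, we get $\limsup|I_S|\le c\sqrt{\delta_n}$. Here $c$ depends on $W$ and $\Phi_*$, but not on $n$. Let $n\to\infty$. Since $w$ is arbitrary, almost surely
\[
(1+\ii K(s_x))\,K(m)\,(1-\ii K(s_y))=0,\qquad m=m_{xy}.
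\]
The imaginary part of this equation is $K(s_x)K(m)=K(m)K(s_y)$. As $K(u)K(v)=vu^{\mathsf T}-(u\cdot v)I$, it reads
\[
m\,s_x^{\mathsf T}-(s_x\cdot m)I=s_y\,m^{\mathsf T}-(s_y\cdot m)I .
\]
Taking traces gives $s_x\cdot m=s_y\cdot m$, and hence $m\,s_x^{\mathsf T}=s_y\,m^{\mathsf T}$. If $m\ne0$, the second relation shows that $s_x$ and $s_y$ are parallel to $m$, and the first shows that they are equal.
\end{proof}

\subsection*{Stage 3 --- Classification of the limit configurations}

\begin{lemma}\label{lem:class}
A configuration which satisfies \eqref{eq:prop} is of the form $s_x=e^{\ii Q\cdot x}\mathbf n$ with $Q\in\{0,\pi\}^d$.
\end{lemma}

\begin{proof}
\emph{Step 1: collinearity.} Fix $x$, and let $f(z)=a(z-x)\,s_x\times s_z$. This function is square summable, and
\[
(a*f)(y)=s_x\times m_{xy}=0\qquad\text{for all }y .
\]
Since $\hat a>0$ almost everywhere, $f=0$. Thus $s_z=\pm s_x$ whenever $a(z-x)\neq0$. The support of $a$ generates $\Z^d$, because the support of $A=a*a$ does. Hence $s_x=\eta_x\mathbf n$, with $\eta_x=\pm1$ and $\eta_0=1$.

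\emph{Step 2: periodicity.} Regard $\eta$ as a multiplication operator, so that $m_{xy}=(a\eta a)_{xy}\,\mathbf n$. By \eqref{eq:prop} this entry vanishes unless $\eta_x=\eta_y$. So $\eta$ commutes with $a\eta a$, which means that $\eta a\eta$ commutes with $a$. Taking squares, $\eta A\eta$ commutes with $A$. In terms of entries,
\[
(\eta_x-\eta_y)\sum_zA(z-x)A(y-z)\,\eta_z=0 .
\]
Let $v$ be a vertex of the convex hull of the support of $A$, and take $y=x+2v$. Only $z=x+v$ contributes to the sum, so $\eta_{x+2v}=\eta_x$. The vertices span $\R^d$, and therefore $\eta$ is periodic.

\emph{Step 3: a single wave vector.} The frequencies of $\eta$ lie in a finite subgroup $\Gamma\subset\T^d$. The trigonometric polynomials $\hat A(\cdot+R)$, $R\in\Gamma$, are distinct, because the support of $J$ generates $\Z^d$. Choose $k$ at which they take distinct values. The operators $A$ and $\eta$ have finite range, and they preserve the span of the functions $e^{\ii(k+R)\cdot x}$, $R\in\Gamma$. On this space $A$ and $\eta A\eta$ commute and have simple spectrum, so they have the same eigenvectors. One eigenvector of $\eta A\eta$ is $\eta_xe^{\ii k\cdot x}$. It follows that $\eta_x=e^{\ii Q\cdot x}$ for some $Q\in\Gamma$. Since $\eta$ is real, $2Q=0$.
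\end{proof}

By Lemmas \ref{lem:comm} and \ref{lem:class}, $P$ is supported on the configurations $e^{\ii Q\cdot x}\mathbf n$ with $2Q=0$. The law of $Q$ is then $\nu_P$, which is supported on $\cQ_*$ by Stage 1. This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The set $\cQ$ may be infinite. On the square lattice with first and second neighbor couplings $J_1=2J_2>0$, we have $\hat A=2J_1(1+\cos k_1)(1+\cos k_2)$, and $\cQ$ consists of two circles. Here
\[
\Phi(Q)=2J_1\,\varphi(Q_1)\varphi(Q_2),\qquad \varphi(q)=\int_\T|\cos(q/2)+\cos k|\dd k .
\]
The function $\varphi$ has its only minimum at $q=\pi$. Thus the N\'eel state is selected at this maximally frustrated point.
\end{remark}

\section{Selection theory for two and three sublattices}\label{sec:sub}

We now prove Theorems \ref{thm:two} and \ref{thm:three}. For the first, the bound in Corollary \ref{cor:limit} need not be sharp, and we refine it.

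\subsection{An uncertainty inequality}

The following is a version of the uncertainty principle, in the spirit of Melin's inequality \cite{Melin}; see also \cite{Del}. We write $\|\cdot\|_1$ for the trace norm.

\begin{lemma}\label{lem:unc}
Let $P$ be the classical limit of translation invariant states with $\cE(\rho_S)=O(S)$. Fix $n$ and a cube $\Lambda$, and let $X(s)$ be the real antisymmetric matrix with blocks $K(m^n_{xy}(s))$, $x,y\in\Lambda$. Then
\[
\liminf\frac{\cE(\rho_S)}S\ge\frac1{2|\Lambda|}\,\E\,\|X\|_1 .
\]
\end{lemma}

\begin{proof}
Let the indices $j,l$ run over the pairs $(x,\alpha)$ with $x\in\Lambda$. For $\delta>0$, the matrix $Z=X(X^{\mathsf T}X+\delta)^{-1/2}$ is an antisymmetric contraction which depends continuously on $s$. Approximate $(1+\ii Z)^{1/2}$ uniformly by a matrix $V(s)$ with polynomial entries. Then $V^*V=1+R+\ii Z'$, with $R$ real symmetric and $Z'$ real antisymmetric. The entries of $R$ and $Z'-Z$ can be made uniformly as small as we wish.

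Replace $s$ by $\sigma$ in these matrices, ordering the factors so that $Z'$ remains antisymmetric. With $\rho=\rho_S$, \eqref{eq:F} gives
\[
0\le\sum_j\Big\|\sum_lV_{jl}F_l\Big\|_\rho^2
=\sum_j\rho(F_j^2)+\sum_{j,l}\rho(F_jR_{jl}F_l)+\frac\ii2\sum_{j,l}\rho\big(Z'_{jl}[F_j,F_l]\big)+o(1).
\]
The first sum on the right is at most $|\Lambda|\,\cE(\rho)/S$. The second is as small as we wish, by Lemma \ref{lem:limit} and \eqref{eq:F}. The third term tends to $-\frac12\E\sum Z'_{jl}X_{jl}$. Now let $Z'\to Z$ and $R\to0$. Finally, $\sum Z_{jl}X_{jl}$ increases to $\|X\|_1$ as $\delta\to0$.
\end{proof}

\subsection{Two sublattices}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\eta^+$ and $\eta^-$ take the values $(1,1,-1,-1)$ and $(1,-1,-1,1)$, respectively, according as $Q\cdot x=0,\frac\pi2,\pi,\frac{3\pi}2$. They are translates of each other, and $A\eta^\pm=0$. Put $Y_\pm=(a\eta^\pm a)^2=a\,\eta^\pm A\eta^\pm\,a$ and
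\[
g(\lambda)=\tau\big((\lambda Y_++(1-\lambda)Y_-)^{1/2}\big),\qquad 0\le\lambda\le1 .
\]
Then $g(0)=g(1)=\mu(\eta^+\mathbf n)$. By Proposition \ref{prop:upper}, $\limsup\cE_S/S\le g(1)$.

We claim that $g$ is strictly concave. The product $\eta^+\eta^-=e^{2\ii Q\cdot x}$ does not commute with $A$, since the support of $J$ generates $\Z^d$. Hence $\eta^+A\eta^+\neq\eta^-A\eta^-$. As $a$ is injective with dense range, $Y_+\neq Y_-$. In the Bloch decomposition, $Y_\pm$ become families of nonnegative matrices which differ on a set of positive measure, and $\tau$ becomes the integral of the normalized trace. The function $Y\mapsto\Tr Y^{1/2}$ is strictly concave on nonnegative matrices \cite{Carlen}. The claim follows.

Let $P$ be selected. By Corollary \ref{cor:limit}, $\E\,s_x\cdot s_y=\cos Q\cdot(x-y)$. So, almost surely, $s$ takes values of the form $(\mathbf p,\mathbf q,-\mathbf p,-\mathbf q)$ on the four classes above. Thus
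\[
s=\eta^+u+\eta^-v,\qquad u=\tfrac12(\mathbf p+\mathbf q),\quad v=\tfrac12(\mathbf p-\mathbf q),
\]
with $u\perp v$ and $|u|^2+|v|^2=1$. The matrix of Lemma \ref{lem:unc} is $X=M_+\otimes K(u)+M_-\otimes K(v)$, where $M_\pm=(b_n\eta^\pm b_n)^\Lambda$. Choose the first two coordinate axes along $u$ and $v$. Then
\[
X=\begin{pmatrix}0&0&-|v|M_-\\0&0&|u|M_+\\|v|M_-&-|u|M_+&0\end{pmatrix},
\qquad
\|X\|_1=2\Tr\big(|u|^2M_+^2+|v|^2M_-^2\big)^{1/2}.
\]
Let $|\Lambda|\to\infty$, using \eqref{eq:szego} and the Weierstrass theorem. Then let $n\to\infty$, using that $b_n\to a$ in operator norm. Lemma \ref{lem:unc} and the upper bound give $\E\,g(|u|^2)\le g(1)$. By strict concavity, $g(\lambda)>g(1)$ for $0<\lambda<1$. Hence almost surely $u=0$ or $v=0$, and $s$ is collinear.
\end{proof}

\subsection{Three sublattices}

\begin{proof}[Proof of Theorem \ref{thm:three}]
For an integer $N\ge1$ let
\[
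\hat A(k)=c_N\,(2-\cos k_1)^N\Big(1-\cos3k_1+\sum_{j=2}^d(1-\cos k_j)\Big),
\]
where $c_N$ is chosen so that $\int\hat A\dd k=1$. Let $J(x)=A(x)$ for $x\ne0$. Then $\cQ=\{0,\pm Q_0\}$, with $Q_0=\frac{2\pi}3\mathbf e$. A nonzero translation preserving $\hat A$ would preserve $\cQ$, so it would be $\pm Q_0$; but these do not preserve $\hat A$. Hence the support of $J$ generates $\Z^d$. The bounded solutions of $As=0$ are the combinations of the three characters in $\cQ$, so the classical ground states are as stated.

Let $s$ be the spiral with wave vector $Q_0$, and let $\mathcal U=\{k:|k_1-\pi|<\pi/3\}$. The integral $\theta_N$ of $\hat A$ over the complement of $\mathcal U$ tends to zero as $N\to\infty$. The sets $\mathcal U\pm Q_0$ are disjoint from $\mathcal U$. Applying Cauchy--Schwarz to \eqref{eq:spiral}, separately on $\mathcal U$ and on its complement, we obtain $\mu(s)\le2\sqrt{\theta_N}$.

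Let $P$ be selected. Since $\Phi\ge0$ and $\Phi(0)=1$, Proposition \ref{prop:upper} and Corollary \ref{cor:limit} give
\[
\E\,|s_0+s_{\mathbf e}+s_{2\mathbf e}|^2=9\,\nu_P(\{0\})\le9\int\Phi\dd\nu_P\le18\sqrt{\theta_N}.
\]
This is at most $\delta$ for large $N$. A sum of three collinear unit vectors has length at least $1$, which proves the last assertion.
\end{proof}

\section{Spin wave theory at positive temperature}\label{sec:T}

We use the notation of Theorem \ref{thm:T}. Wave vectors now range over $(2\pi/L)\Z^d$ modulo $2\pi$. Put $\lambda_k=\hat A(k)+h$ and $\hat s(Q)=|\Lambda|^{-1}\sum_xs_xe^{-\ii Q\cdot x}$, so that $\sum_Q|\hat s(Q)|^2=1$.

We need two standard facts, for which see \cite{Carlen}. The first is the Golden--Thompson inequality $\Tr e^{X+Y}\le\Tr e^Xe^Y$ for Hermitian matrices. The second is the operator Jensen inequality for the logarithm: if $Y$ is positive definite, the logarithm of a compression of $Y$ is at least the compression of $\log Y$.

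\begin{prop}\label{prop:T}
For every interaction, every $L$-periodic classical ground state $s$, and every $T\ge0$,
\[
\mathcal F_T(s)\ge\sum_Q|\hat s(Q)|^2\sum_kf_T\big(\sqrt{\lambda_k\lambda_{k+Q}}\,\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: a determinant inequality.} Let $X,Y$ be positive definite matrices, with eigenvalues $x_i,y_j$ and orthonormal eigenvectors $u_i,v_j$. Combining $\log x=\int_0^\infty(e^{-r}-e^{-rx})\dd r/r$ with the Golden--Thompson inequality, we get
\[
\log\det(X+Y)\ge\sum_{i,j}|\langle u_i,v_j\rangle|^2\log(x_i+y_j).
\]
Now let $d_i,u_i$ be the eigenvalues and orthonormal eigenvectors of $D$. For $t>0$ put $\phi(x,y)=\log(t^2+xy)$, and take $X=t^2D^{-1}$ and $Y=\Omega^*D\Omega$. The map $\Omega$ is orthogonal on the tangent space, and the eigenvalues of $D\Omega^*D\Omega$ are the $\omega_j^2$, each taken twice. After adding $\log\det D$ to both sides we obtain
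\begin{equation}\label{eq:GT}
2\sum_j\log(t^2+\omega_j^2)\ge\sum_{i,j}|\langle u_i,\Omega u_j\rangle|^2\,\phi(d_i,d_j).
\end{equation}

\emph{Step 2: removing the compression.} Extend $\Omega$ to $\C^\Lambda\otimes\C^3$ by the same formula. It is skew-adjoint, and its range is the complexified tangent space. Let $w_{k,\alpha}$ be the orthonormal Fourier basis, in which $(A+h)\otimes I_3$ has eigenvalues $\lambda_k$. We apply Jensen's inequality once in each variable of $\phi$. The right hand side of \eqref{eq:GT} equals
\begin{align*}
\sum_j\langle\Omega u_j,\phi(D,d_j)\,\Omega u_j\rangle
&\ge\sum_{k,\alpha,j}|\langle w_{k,\alpha},\Omega u_j\rangle|^2\,\phi(\lambda_k,d_j)\\
&=\sum_{k,\alpha}\langle\Omega w_{k,\alpha},\phi(\lambda_k,D)\,\Omega w_{k,\alpha}\rangle\\
&\ge\sum_{k,\alpha,k',\beta}|\langle w_{k',\beta},\Omega w_{k,\alpha}\rangle|^2\,\phi(\lambda_k,\lambda_{k'}).
\end{align*}
For fixed $k,k'$, the sum of the last squared entries over $\alpha,\beta$ is $2|\hat s(k'-k)|^2$. Hence
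\begin{equation}\label{eq:log}
\sum_j\log(t^2+\omega_j^2)\ge\sum_Q|\hat s(Q)|^2\sum_k\log(t^2+\lambda_k\lambda_{k+Q}).
\end{equation}
By continuity this also holds at $t=0$.

\emph{Step 3: conclusion.} We have
\[
f_T(\omega)=T\log\frac\omega T+T\sum_{r\ge1}\log\Big(1+\frac{\omega^2}{(2\pi rT)^2}\Big),\qquad
f_0(\omega)=\frac1{2\pi}\int_0^\infty\log\Big(1+\frac{\omega^2}{t^2}\Big)\dd t .
\]
Both sides of \eqref{eq:log} have total weight $|\Lambda|$, so additive constants cancel. Summing or integrating \eqref{eq:log} over $t$ gives the result.
\end{proof}

If $2Q=0$ and $s_x=e^{\ii Q\cdot x}\mathbf n$, then $D=(A+h)\otimes I_2$, and $D\Omega^*D\Omega$ is the Fourier multiplier $\lambda_k\lambda_{k+Q}$. So the inner sum in Proposition \ref{prop:T} is the free energy of this collinear state. If $\cQ\subset\{0,\pi\}^d$, every classical ground state $s$ therefore satisfies
\[
\mathcal F_T(s)\ge\sum_{Q\in\cQ}|\hat s(Q)|^2\,\mathcal F_T\big(e^{\ii Q\cdot x}\mathbf n\big).
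\]
The right hand side is an average over collinear ground states, and Theorem \ref{thm:T} is proved.

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:two} describe correlations at every fixed distance as $S\to\infty$. They do not assert long range order at a fixed value of $S$. Our arguments also leave open the pyrochlore antiferromagnet \cite{H06,IT}, whose lattice is not a Bravais lattice.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Anderson} P. W. Anderson, An approximate quantum theory of the antiferromagnetic ground state, \emph{Phys. Rev.} 86 (1952), 694.
\bibitem{BCK} M. Biskup, L. Chayes and S. A. Kivelson, Order by disorder, without order, in a two-dimensional spin system with $O(2)$ symmetry, \emph{Ann. Henri Poincar\'e} 5 (2004), 1181.
\bibitem{BCS} M. Biskup, L. Chayes and S. Starr, Quantum spin systems at positive temperature, \emph{Comm. Math. Phys.} 269 (2007), 611.
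\bibitem{Carlen} E. Carlen, Trace inequalities and quantum entropy: an introductory course, \emph{Contemp. Math.} 529 (2010), 73.
\bibitem{CCL} P. Chandra, P. Coleman and A. I. Larkin, Ising transition in frustrated Heisenberg models, \emph{Phys. Rev. Lett.} 64 (1990), 88.
\bibitem{CJ} A. V. Chubukov and T. Jolicoeur, Order-from-disorder phenomena in Heisenberg antiferromagnets on a triangular lattice, \emph{Phys. Rev. B} 46 (1992), 11137.
\bibitem{Del} A. Deleporte, Low-energy spectrum of Toeplitz operators with a miniwell, \emph{Comm. Math. Phys.} 378 (2020), 1587.
\bibitem{H87} C. L. Henley, Ordering by disorder: ground-state selection in fcc vector antiferromagnets, \emph{J. Appl. Phys.} 61 (1987), 3962.
\bibitem{H89} C. L. Henley, Ordering due to disorder in a frustrated vector antiferromagnet, \emph{Phys. Rev. Lett.} 62 (1989), 2056.
\bibitem{H06} C. L. Henley, Order by disorder and gaugelike degeneracy in a quantum pyrochlore antiferromagnet, \emph{Phys. Rev. Lett.} 96 (2006), 047201.
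\bibitem{HP} T. Holstein and H. Primakoff, Field dependence of the intrinsic domain magnetization of a ferromagnet, \emph{Phys. Rev.} 58 (1940), 1098.
\bibitem{IT} Y. Iqbal and R. Thomale, Three-dimensional quantum spin liquids: constraints, emergent gauge fields and recent progress, arXiv:2607.03352.
\bibitem{Lieb} E. H. Lieb, The classical limit of quantum spin systems, \emph{Comm. Math. Phys.} 31 (1973), 327.
\bibitem{LT} J. M. Luttinger and L. Tisza, Theory of dipole interaction in crystals, \emph{Phys. Rev.} 70 (1946), 954.
\bibitem{Melin} A. Melin, Lower bounds for pseudo-differential operators, \emph{Ark. Mat.} 9 (1971), 117.
\bibitem{MN} T. Michoel and B. Nachtergaele, Central limit theorems for the large-spin asymptotics of quantum spins, \emph{Probab. Theory Related Fields} 130 (2004), 493.
\bibitem{Shender} E. F. Shender, Antiferromagnetic garnets with fluctuationally interacting sublattices, \emph{Sov. Phys. JETP} 56 (1982), 178.
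\bibitem{Villain} J. Villain, R. Bidaux, J.-P. Carton and R. Conte, Order as an effect of disorder, \emph{J. Physique} 41 (1980), 1263.
\bibitem{YHS} T. Yildirim, A. B. Harris and E. F. Shender, Frustration and quantum fluctuations in Heisenberg fcc antiferromagnets, \emph{Phys. Rev. B} 58 (1998), 3144.
\end{thebibliography}

\end{document}
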